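\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\vex}{v_{\mathrm{ex}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Tempered derivations, diffieties, and the KP hierarchy in real time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diffieties, Kadomtsev--Petviashvili (KP) hierarchy, Cauchy problem, flows of polynomial growth, $\db$-problem}

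\begin{abstract}
On a diffiety with a derivation $D$, the Cauchy problem for the KP hierarchy is known to be well-posed in formal power series of the times. We determine when, on a compact manifold, the times can be made real. Smooth families of initial Lax operators admit smooth families of local-in-time solutions, passing through the trivial solution, if and only if the differential of the flow of $D$ grows at most polynomially. No smallness, analyticity or dressing condition is imposed on the data.
\end{abstract}

\maketitle

\section{Introduction}

The equation of Kadomtsev and Petviashvili began as a model for long waves. In the hands of M. Sato it became the first member of a hierarchy of commuting flows,
\begin{equation}\label{kp}
\frac{\partial L}{\partial t_n}=[(L^n)_+,L],\qquad L=D+\sum_{k\ge1}u_kD^{-k},\qquad n\ge 1,
\end{equation}
which makes sense over any algebra with a derivation $D$, see \cite{D}. Its solutions have been studied in two ways. Krichever \cite{Kr} and Segal and Wilson \cite{SW} produced true functions of the times, for special analytic initial operators. Mulase \cite{M1,M3} allowed general initial operators and obtained formal power series in the times.

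The second approach was given a smooth setting in \cite{ERMR,MR}. Magnot, Reyes and Rubtsov \cite{MRR} then carried it to diffieties, which they define as Fr\"olicher spaces with a Cartan distribution. Their theorem gives, for each smooth derivation and each initial operator $L_0$, a unique formal solution whose coefficients depend smoothly on $L_0$. Later work treats non-formal operators \cite{MR24,MR25}. The survey \cite{MRs} points out that a solution ought to be a smooth function on $\bigoplus_n\R t_n$, but its theorem on the Cauchy problem still concerns series in the times.

Real times and non-decaying data have been reached for the Korteweg--de Vries reduction, in which $L^2$ is a differential operator on the line. Kotani built these flows from Weyl functions, and smooth bounded potentials are now covered, see \cite{Ko,KKZ,KdV} and the references in \cite{KKZ}. The datum is then a single function. In (\ref{kp}) it is a sequence of unrelated functions, which may grow with $k$ at any rate, and the solution must also be smooth across the orbits of $D$.

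We show here that the passage from formal to real times is governed by the dynamics of $D$. Call a vector field on a compact manifold \emph{tempered} if the differential of its flow grows at most polynomially. For such a field, \emph{every} $L_0$ is the initial value of a smooth solution of all the equations (\ref{kp}) near $t=0$. The formal solution of \cite{MRR} is its Taylor series, and the construction works in smooth families. Conversely, solvability in families through the trivial solution, for the flows $t_2,t_3$ alone, forces $D$ to be tempered. This equivalence is Theorem \ref{main}. For example, on the unit tangent bundle of a closed hyperbolic surface, solvability in this sense holds for the horocycle field and fails for the geodesic field.

Section 2 fixes the definitions. Section 3 attaches spectral data to an arbitrary Lax operator, Section 4 integrates the hierarchy, and Section 5 proves the converse. Section 6 lists what is left open.

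Several tools are borrowed. We reconstruct the solution by $\db$-dressing, which is due to Ablowitz, Bar Yaacov and Fokas \cite{ABF} and to Zakharov and Manakov \cite{ZM}; see \cite{KPFS} for the KP-II equation on a cylinder. The idea of following Weyl solutions up to a thin neighbourhood of the spectrum is Kotani's. The converse uses Kato's local smoothing identity \cite{Ka}, applied to KP-II in \cite{ILP}. The main new step is to give an arbitrary formal operator $L_0$ a genuine spectral problem, modelled on the operator of infinite order $\cos\pi\sqrt{L_0}$.

\section{Preliminaries on real times and tempered derivations}

\subsection{Solutions in real time}
Let $\mathcal O$ be a diffiety in the sense of \cite{MRR}, and let $D$ be a smooth derivation of its algebra $A$ of smooth real functions. We write $\Psi(A)$ for the algebra of formal pseudo-differential operators in $D$. A \textbf{Lax operator} is an element of $\Psi(A)$ of the form shown in (\ref{kp}).

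Let $\R^\infty=\bigcup_N\R^N$ be the space of finitely supported sequences $t=(t_n)_{n\geq1}$. The sets
\begin{equation}\label{U}
\U=\Big\{t\in\R^\infty:\ \sum_n \varkappa_n|t_n|<1\Big\},\qquad 0<\varkappa_n<\infty,
\end{equation}
form a basis of neighbourhoods of $0$ in the inductive limit topology. A function on $\mathcal O\times\U$ is smooth if it is smooth on each $\mathcal O\times(\U\cap\R^N)$.

\begin{definition}
A \textbf{solution in real time} is a Lax operator with smooth real coefficients on some $\mathcal O\times\U$ that satisfies (\ref{kp}).
\end{definition}

The equations express each $\partial u_k/\partial t_n$ as a differential polynomial in the $u_i$. Hence the Taylor series at $t=0$ of such a solution is the formal solution of \cite{MRR}.

\subsection{Tempered derivations and adapted norms}
Let $M$ be a compact manifold without boundary and let $D$ be a vector field on it, with flow $\phi_r$. This is a diffiety with a derivation: the Cartan distribution may be taken to be $TM$, or $\R D$ if $D$ has no zeros.

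\begin{definition}
The field $D$ is \textbf{tempered} if $\sup_M\|d\phi_r\|\le C(1+|r|)^N$ for some $C,N$ and all $r\in\R$.
\end{definition}

Isometric flows are tempered, with no Diophantine condition. So are unipotent flows on compact quotients of Lie groups by lattices. A flow with a non-zero Lyapunov exponent is not.

Fix finitely many vector fields that span $TM$, among them $D$. Let $|f|_i$ be the largest sup norm of an $i$-fold derivative of $f$ along these fields, and let $\|f\|_{C^l}=\sum_{i\le l}|f|_i$. We will use the interpolation inequality
\begin{equation}\label{interp}
\|f\|_{C^l}^2\le C_l\,|f|_0\,\|f\|_{C^{2l}} .
\end{equation}

Suppose that $D$ is tempered. Each higher covariant derivative of $\phi_r$ solves the variational equation with a source that is polynomial in the lower ones. Variation of constants and induction give $\|f\circ\phi_r\|_{C^l}\le C_l(1+|r|)^{N_l}\|f\|_{C^l}$. For $l\ge1$ and $\eta,\gamma\in(0,1]$ put
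\[
\|f\|_{l,\eta,\gamma}=\sum_{i=0}^l\frac{\gamma^i}{i!}\,\sup_{r\in\R}e^{-i\eta|r|/l}\,|f\circ\phi_r|_i .
\]
By the Leibniz rule this is a Banach algebra norm on $C^l(M,\C)$. It satisfies
\begin{equation}\label{adapt}
\begin{gathered}
\|f\circ\phi_r\|_{l,\eta,\gamma}\le e^{\eta|r|}\|f\|_{l,\eta,\gamma},\\
\frac{\gamma^l}{l!}\|f\|_{C^l}\le\|f\|_{l,\eta,\gamma}\le|f|_0+C_l\,\gamma\,\eta^{-N_l}\|f\|_{C^l}.
\end{gathered}
\end{equation}
By taking $\gamma$ small, we can thus repeat in $C^l$ a contraction argument made in the sup norm.

\section{Lax operators and their spectral data}

In this section $D$ is tempered and $L_0$ is a Lax operator over $A=C^\infty(M)$. The number $\eps>0$ is small, depending only on $(M,D)$. Constants $C$ without an index depend only on $(M,D)$, while those implied by $O(\cdot)$ may depend on all the fixed data.

The spectral parameter is $z=w^2$, and $\langle w\rangle=1+|w|$. A function of $z$ with values in $C^\infty(M,\C)$ is \emph{moderate} if each of its $C^l$ norms is polynomially bounded. It is \emph{negligible} if each of them is $O(\langle z\rangle^{-K})$ for all $K$. By (\ref{interp}), a moderate function with rapidly decreasing sup norm is negligible. We fix a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$.

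\subsection{Two Borel sums}
Write $D=L_0+\sum_{k\ge1}v_kL_0^{-k}$ and $\hat v=z+\sum v_kz^{-k}$. The bijection
\begin{equation}\label{dict}
\Psi(A)\longrightarrow A((z^{-1})),\qquad \sum a_kL_0^k\longmapsto\sum a_kz^k,
\end{equation}
turns left multiplication by $D$ into $D+\hat v$, and right multiplication by $L_0$ into multiplication by $z$. Set
\[
v_\infty=z+\sum_{k\ge1}v_k\,z^{-k}\chi(|w|-\rho_k),
\]
where the positive integers $\rho_k$ are large and increase fast. As in Borel's lemma, $v_\infty\sim\hat v$ in every $C^l$, the function $\db v_\infty$ is negligible, and
\begin{equation}\label{vinf}
\|v_\infty-z\|_{C^3}+|\nabla_w(v_\infty-z)|_0\le\eps\langle w\rangle^{-3/2}.
\end{equation}
Moreover $v_\infty(\bar z)=\overline{v_\infty(z)}$, and $v_\infty$ is holomorphic on the discs $|w-j|<\frac13$, $j\in\N$.

Put $c_i=(D+v_\infty-z)^i1$. For an entire function $f(\zeta)$ let $\Lambda_Kf=\sum_{i\le K}c_if^{(i)}(z)/i!$. If $f$ does not depend on the point of $M$, a telescoping sum gives
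\begin{equation}\label{tele}
(D+v_\infty)\Lambda_Kf=\Lambda_K(\zeta f)+c_{K+1}f^{(K)}(z)/K!\,.
\end{equation}
Let $P(\zeta)=\cos\pi\sqrt\zeta$. The next lemma supplies a substitute $P+b$ for the symbol of $P(L_0)$.

\begin{lemma}\label{lb}
There is a function $b(\zeta)$ with values in $C^\infty(M,\C)$, entire and real for real $\zeta$, such that
\begin{gather}
\|b(w^2)\|_{C^l}\le A_l\langle w\rangle^{-5/2}e^{\pi|\Im w|}\quad\text{for all $l$, with }A_3=\eps,\label{b1}\\
\|\Lambda_K(P+b)-P(z)\|_{C^2}=O(|w|^{-K}e^{\pi|\Im w|})\quad\text{for all $K$, as }w\to\infty.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
We take $b(w^2)=\int_0^\pi B(\theta)\cos w\theta\,d\theta$, where $B$ is smooth on $M\times[0,\pi]$ and vanishes near $\theta=0$. With $\omega=\pm\sqrt{-1}\,w$ we have
\[
\Lambda_K\cos(\theta\sqrt\zeta)=\frac12\sum_{\pm}e^{\omega\theta}a_K,\qquad
a_K=\sum_{i\le K}\frac{c_i}{i!}\,e^{-\omega\theta}\Big(\frac{-1}{2\omega}\partial_\omega\Big)^ie^{\omega\theta}.
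\]
For $i\ge1$ the $i$-th term is $O(\omega^{-i-2})$. So the $a_K$ agree, up to $O(\omega^{-K})$, with a single formal series $a=1+O(\omega^{-3})$ in $A[\theta][[\omega^{-1}]]$. Integration by parts shows that (\ref{b2}) holds provided that, formally,
\[
a+\sum_{k\ge0}(-1)^k\omega^{-k-1}\partial_\theta^k(Ba)=1\qquad\text{at }\theta=\pi .
\]
The coefficient of $\omega^{-k-1}$ determines the Taylor coefficient $B_k\in A$ of $B$ at $\pi$ from the preceding ones, and $B_0=B_1=0$. Put
\[
B=\sum_{k\ge2}B_k\,g_k(\theta),\qquad g_k=(\theta-\pi)^k\big(1-\chi((\pi-\theta)/\eps_k)\big),\qquad 0<\eps_k\le1 .
\]
Integrating by parts zero, two and three times, we get
\[
e^{-\pi|\Im w|}\Big|\int_0^\pi g_k\cos w\theta\,d\theta\Big|\le C_k\min\Big(\eps_k,\frac{\eps_k}{|w|^{2}},\frac1{|w|^{3}}\Big)\le C_k'\,\eps_k^{1/2}\langle w\rangle^{-5/2}.
\]
If the $\eps_k$ are small enough, then $B$ is smooth with the required Taylor series, and (\ref{b1}) holds.
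\end{proof}

\subsection{A spectral problem and its Riccati equations}
We now write down a first-order system that plays the role of the eigenvalue equation for $(P+b)(D)$. The $z$-plane is covered by the \emph{strips}
\[
w=j+s,\qquad j=0,1,2,\dots,\qquad|\Re s|<\tfrac23 .
\]
In the strip $j$ put $\tau=1+|s|$, $h=j+\tau\asymp\langle w\rangle$ and $\lambda=P(z)$. The roots of $P-\lambda$ are $(n\pm s)^2$, where $n\ge0$ and $n\equiv j$ mod $2$. In this section $n$ always runs over these values. Let $\sigma$ be the involution $s\mapsto-s$, and write $f^\sigma=f\circ\sigma$. For $n\ge1$ put
\[
\Sigma=\begin{pmatrix}0&1\\ s^2&0\end{pmatrix},\qquad J_n=(n+\Sigma)^2=n^2+s^2+2n\Sigma,\qquad k_n=\binom1n,\qquad o=(1,0).
\]
For $n=0$ we use the scalars $J_0=s^2$, $k_0=\frac12$, $o=1$. Finally let
\[
\kappa=\frac{(-1)^{j+1}4s}{\pi\sin\pi s},\qquad b_n=\kappa\,o\,b(J_n).
\]
All these objects are holomorphic and even in $s$. For a holomorphic function $F$,
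\begin{equation}\label{calc}
F(n+\Sigma)=\frac{F(n+s)+F(n-s)}2+\frac{F(n+s)-F(n-s)}{2s}\,\Sigma .
\end{equation}
Since $k_n=(n+\Sigma)\binom01$, it follows that $\kappa\,oF(J_n)k_n$ is the sum of the residues of $F/(P-\lambda)$ at the eigenvalues of $J_n$. This also holds for $n=0$.

A \emph{Bloch solution with exponent $v$} is a sequence of columns $y_n$, bounded in $C^2(M)$, that satisfies
\begin{equation}\label{bloch}
(D+v-J_n)y_n+k_n\Big(\sum_ib_iy_i+r_*\Big)=r_n,\qquad\sum_no\,y_n=1,
\end{equation}
with errors $r_*=r_n=0$.

We give $\C^2$ the norm $|y^1|+|y^2|/\tau$, and rows and matrices the operator norms. In this subsection $\|\cdot\|$ is any of the norms $\|\cdot\|_{l,1/6,\gamma_l}$. We take $\gamma_l=1$ for $l\le3$. For $l>3$ we use (\ref{adapt}) to choose $\gamma_l$ so small that (\ref{b1}) holds in this norm with the constant $2\eps$. The estimates below then hold for all $l$, with the same constants. We have $|\kappa|\le C\tau e^{-\pi|\Im s|}$. Hence (\ref{calc}), together with Cauchy's estimate when $|s|\le1$, gives
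\begin{equation}\label{basic}
\begin{gathered}
\|\Sigma\|\le\tau,\qquad\|e^{r\Sigma}\|\le C(1+|r|)e^{|r\Re s|},\\
\tfrac12\le\|k_n\|\le(n+\tau)/\tau,\qquad\|b_n\|\le C\eps\tau(n+\tau)^{-5/2}.
\end{gathered}
\end{equation}
For $n\ne j$ let $d_n=|n^2-j^2|$. Then $d_n\ge2(n+j)\ge4$ and $\sum1/d_n\le C$.

\begin{lemma}\label{res}
There is $\eps_0>0$ with the following property. Let $H$ be a matrix function with $\|H-J_j\|\le \eps_0$, or a scalar function with $\|H-z\|\le \eps_0$. For $n\ne j$ the operator $\mathcal S_nX=DX+XH-J_nX$ is invertible, and
\[
\|\mathcal S_n^{-1}\|\le \frac C{d_n},\qquad\sum_{n\ne j}\|o\,\mathcal S_n^{-1}(k_nF)\|\le \frac{Ch}{\tau}\|F\| .
\]
\end{lemma}

\begin{proof}
For $H=J_j$ or $H=z$ the inverse is $X\mapsto\int_0^{\pm\infty}e^{rJ_n}(X\circ\phi_{-r})e^{-rH}dr$, with the sign of $j-n$. By (\ref{adapt}) and (\ref{basic}), the integrand has norm at most $C(1+d_n|r|)^2e^{-d_n|r|/4}\|X\|$. A Neumann series treats general $H$.

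This bounds the terms with $n<2h$ in the sum. For the others, let $\mathcal R_\pm$ be the inverse of $F\mapsto DF+FH-(n\pm s)^2F$. Its norm is at most $C/d_n\le C/n^2$, for the same reason. Formula (\ref{calc}) and the resolvent identity give
\[
o\,\mathcal S_n^{-1}(k_nF)=\big(\mathcal R_-+2n(n+s)\mathcal R_+\mathcal R_-\big)F,
\]
which has norm at most $Cn^{-2}\|F\|$.
\end{proof}

We now decouple the block $j$, as in the theory of exponential dichotomies \cite{Co}. For a row $G$ with $\|k_j\|\|G\|\le\eps_0$ put
\begin{equation}\label{X}
H=J_j-k_jG,\qquad X_j=1,\qquad X_n=-\mathcal S_n^{-1}(k_nG)\quad(n\ne j).
\end{equation}
Since $\|b_n\|\|k_n\|\le C\eps$, the map $G\mapsto\sum b_nX_n$ sends this ball to itself and has Lipschitz constant $C\eps$. Let $G$ be its fixed point, and let $\Pi=\sum oX_n$. Then $\|G\|\le2\|b_j\|$, so
\begin{equation}\label{HPi}
\|H-J_j\|+\|\Pi-o\|+\sup_{n\ne j}\|X_n\|\le C\eps h^{-3/2}.
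\end{equation}
The iterates starting at $G=0$ are holomorphic and even in $s$, and they do not depend on $l$. Thus $H$ and $\Pi$ are holomorphic, even and moderate.

Let $j\ge1$ and $c=j^2+s^2$, so that $z=c+2js$. Define $\Pi_0=\Pi$ and $\Pi_{i+1}=D\Pi_i+\Pi_i(H-c)$. By (\ref{HPi}),
\[
|\Pi_1-2j\,o\Sigma|_0\le C\eps h^{-3/2}j\tau,\qquad|\Pi_2-4j^2s^2\Pi_0|_0\le C\eps h^{-3/2}j^2\tau^2 .
\]
So $\Pi_0$ and $\Pi_1/(2j\tau)$ are close to the unit basis $o$, $o\Sigma/\tau$. Hence $\Pi_2=p\Pi_1+q\Pi_0$, where $p,q$ are holomorphic, even and moderate, and $|p|_0\le C\eps j$. The \emph{Riccati operator} of the strip is
\begin{equation}\label{ric}
R(v)=Dv+(v-c)^2-p(v-c)-q .
\end{equation}
For $j=0$ we put $R(v)=v-H-D\Pi/\Pi$.

\begin{lemma}\label{appr}
Take $l=2$. Suppose that $\|v-z\|\le\eps_0$ and that a bounded sequence $(y_n)$ satisfies (\ref{bloch}) with $\|r_*\|,\|r_n\|\le\vartheta$. Then $|R(v)|_0\le Ch^C\vartheta$.
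\end{lemma}

\begin{proof}
Put $\tilde y_n=y_n-X_ny_j$ and $g=r_*+\sum_{n\ne j}b_n\tilde y_n$. From (\ref{bloch}) and (\ref{X}),
\[
(D+v-H)y_j=r_j-k_jg,\qquad(D+v-J_n)\tilde y_n=-k_ng+r_n-X_n(r_j-k_jg).
\]
By (\ref{HPi}), $\|X_nk_j\|\le C\eps$ for $n\ne j$. Lemma \ref{res} then gives $\|\tilde y_n\|\le C(\|k_n\|\|g\|+\vartheta)/d_n$. Hence $\|g\|\le\vartheta+C\eps(\|g\|+\vartheta)$, and so $\|g\|\le C\vartheta$. The second estimate of that lemma now yields
\[
\|\Pi y_j-1\|=\Big\|\sum_{n\ne j} o\tilde y_n\Big\|\le Ch\vartheta,\qquad\|(D+v-H)y_j\|\le Ch\vartheta .
\]
For $j=0$ we conclude by applying $D$ to $\Pi y_j$. For $j\ge1$ we apply $D+v-c$ twice. Up to errors $Ch^C\vartheta$, this gives $\Pi_1y_j=v-c$ and $\Pi_2y_j=Dv+(v-c)^2$. It remains to use $\Pi_2=p\Pi_1+q\Pi_0$.
\end{proof}

\begin{lemma}\label{negl}
The function $R(v_\infty)$ is negligible, uniformly over all strips.
\end{lemma}

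\begin{proof}
Consider the entire functions $E_n(\zeta)=\kappa(P(\zeta)-\lambda)(\zeta-J_n)^{-1}k_n$. For $f=1$ and for $f=b$ we have, locally uniformly in $\zeta$,
\begin{equation}\label{lag}
f(\zeta)=\sum_no\,f(J_n)E_n(\zeta).
\end{equation}
To see this, fix $j,s$ and integrate $f(\zeta')/((P(\zeta')-\lambda)(\zeta'-\zeta))$ over $|\zeta'|=(n+1)^2$. For large $n$, $|P-\lambda|$ is bounded below on these circles by a fixed multiple of $e^{\pi|\Im\sqrt{\zeta'}|}$. So the integrals tend to $0$ by dominated convergence, and the residue theorem gives (\ref{lag}).

Let $|w|$ be large. The disc $|\zeta-z|\le3|w|$ contains a bounded number of roots of $P-\lambda$. Hence some circle about $z$, of radius between $|w|$ and $2|w|$, stays at distance at least $1$ from all roots. On it $|\kappa(P-\lambda)|\le C\tau$, and
\[
(\zeta-J_n)^{-1}k_n=\frac{(\zeta-n^2-s^2+2n\Sigma)k_n}{(\zeta-(n+s)^2)(\zeta-(n-s)^2)}=O(h^3)
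\]
uniformly in $n$. Cauchy's estimate gives $E_n^{(i)}(z)=O(h^{4-i})$.

Now put $y_n=\Lambda_KE_n$. By (\ref{tele}) and (\ref{lag}), the system (\ref{bloch}) holds with $v=v_\infty$ and
\[
r_*=-\kappa\big(\Lambda_K(P+b)-\lambda\big),\qquad r_n=c_{K+1}E_n^{(K)}(z)/K!\,.
\]
By (\ref{b2}) we may take $\vartheta=O(h^{4-K})$ in Lemma \ref{appr}. Since $K$ is arbitrary and $R(v_\infty)$ is moderate, the lemma follows.
\end{proof}

\subsection{Exact exponents}
We first solve $R(v)=0$ away from the parabolas $\Re w=1,2,\dots$, and then approach them.

\begin{lemma}\label{far}
On the union of the strip $0$ and the parts $|\Re s|>\frac1{12}$ of the other strips, there is a moderate holomorphic function $\vex(z)$ with $R(\vex)=0$ and $\|\vex-z\|_{C^2}\le C\eps h^{-3/2}$. It is the only solution of $R(v)=0$ with $|v-z|_0\le\frac1{10}$.
\end{lemma}

\begin{proof}
For $j=0$ put $\vex=H+D\Pi/\Pi$. By (\ref{X}), $y_n=X_n/\Pi$ is a Bloch solution with this exponent.

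For $j\ge1$, split the block $j$ along the eigenvectors $(1,\pm s)^T$ of $\Sigma$. We get two scalar blocks, with eigenvalues $z,z^\sigma$ and with $k_\pm=(s\pm j)/2s$, so that $|k_\pm|\le Ch/\tau$. As $|\Re(z-z^\sigma)|>j/3$, the operator $D+z-z^\sigma$ has an inverse of norm at most $6$. We repeat the contraction (\ref{X}), with the scalar block $z$ in place of the block $j$ and with $z^\sigma$ counted among the other blocks. This gives scalars $H,\Pi$ within $C\eps h^{-3/2}$ of $z$ and $1$. The formulas of the case $j=0$ then define a Bloch solution and its exponent $\vex$. By Lemma \ref{appr}, $R(\vex)=0$.

The difference of two solutions $v,v'$ is annihilated by $D+(v+v'-2c-p)$. The real part of the bracket is within $\frac15+C\eps j$ of $4j\Re s$, so it has constant sign and stays away from $0$. A bounded solution of this linear equation vanishes, which proves uniqueness.

Where two strips overlap, diagonalizing all blocks turns both systems into
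\[
(D+v-\zeta)y_\zeta+\frac1{P'(\zeta)}\sum_{\zeta'}b(\zeta')y_{\zeta'}=0,\qquad\sum_\zeta y_\zeta=1 .
\]
Here $\zeta,\zeta'$ run over the roots of $P-\lambda$, in order of increasing real part. The terms $y_\zeta$ tend to $0$, so the way they are paired in the last sum is irrelevant. Thus the Bloch solution from strip $j$ is also one for strip $j+1$. Lemma \ref{appr} and uniqueness show that the two exponents agree.
\end{proof}

For $j\ge1$ let $\varrho=(j^2+(\Im s)^2)^{1/2}\asymp h$. Put
\[
\delta=\delta(\varrho)=\frac13\exp\Big(-\int_1^\varrho\nu(x)\frac{dx}x\Big),
\]
where $\nu$ is smooth and non-decreasing, vanishes on $[1,\varrho_0+1]$, tends to infinity, and satisfies $\nu(x)\le x$. Then $|\delta'|\le\delta$, $\delta\ge\frac13\varrho^{-\nu(\varrho)}$, and $\delta=O(h^{-K})$ for all $K$. By Lemma \ref{negl}, if $\varrho_0$ is large and $\nu$ grows slowly enough, then
\begin{equation}\label{delta}
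|R(v_\infty)|_0\le\eps\delta^4h^{-4}\ \text{ for }\varrho\ge\varrho_0,\qquad|R(v_\infty)|_0=O(\delta^K)\ \text{ for all }K .
\end{equation}
Let $\Gamma$ be the union over $j\ge1$ of the sets $|\Re s|\le\delta$. Each of these is $\sigma$-invariant and meets no other strip.

\begin{proposition}\label{data}
There is a smooth function $v$ on $M\times\C$, with $v(\bar z)=\overline{v(z)}$ and $v\sim\hat v$ in every $C^l$, such that:
\begin{enumerate}
\item $v$ is holomorphic off $\Gamma$ and on the discs $|s|<\delta(j)/9$, $j\ge1$;
\item $R(v)=0$ off $\Gamma$, and $\|R(v)\|_{C^l}=O(\delta^K)$ on $\Gamma$ for all $l,K$;
\item $|v-v^\sigma|\ge|s|$ in the strips $j\ge1$;
\item the function $a=\db v/(v-v^\sigma)$, extended by zero where $v$ is holomorphic, is negligible, and $|a|_0\le C\eps\langle z\rangle^{-5/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j\ge1$ and $\Delta=v_\infty-v_\infty^\sigma$. By (\ref{vinf}), $|\Delta-4js|\le C\eps|s|$. Because $L_0$ is real, $\Re v_\infty$ takes the same value at $w=j-s$ and at $w=j-\bar s$. The latter point is at distance $2|\Re s|$ from $j+s$. Therefore
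\begin{equation}\label{gap}
|\Re\Delta-4j\Re s|\le C\eps|\Re s| .
\end{equation}

We extend $\vex$ to $|\Re s|>\delta/4$. For $\varrho\le\varrho_0+1$ there is nothing to do, so let $\varrho>\varrho_0$. Write $R_\infty=R(v_\infty)$. Since $c,p,q$ are even, $R_\infty-R_\infty^\sigma=D\Delta+(v_\infty+v^\sigma_\infty-2c-p)\Delta$. Hence the equation $R(v_\infty+\Delta f)=0$ reads
\begin{equation}\label{feq}
(D+\Delta)f=-\frac{R_\infty}\Delta-\frac{R_\infty-R_\infty^\sigma}\Delta f-\Delta f^2 .
\end{equation}
By (\ref{gap}), $\Re\Delta$ has the sign of $\Re s$ and $|\Re\Delta|>\delta/2$. With that sign,
\[
(D+\Delta)^{-1}F=\int_0^{\pm\infty}e_r\,(F\circ\phi_{-r})\,dr,\qquad e_r=\exp\Big(-\int_0^r\Delta\circ\phi_{-x}\,dx\Big).
\]
Here $|e_r|_0\le e^{-\delta|r|/2}$. As $D$ is tempered, $e^{\delta|r|/2}\|e_r\|_{C^l}$ is bounded by a polynomial in $h$ and $|r|$.

Use the norm $\|\cdot\|_{l,\delta/4,\gamma}$, where $\gamma$ is a small multiple of a high power of $\delta$, both depending on $l$. By (\ref{adapt}), (\ref{delta}) and $h=O(1/\delta)$,
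\[
\|(D+\Delta)^{-1}\|+\|\Delta^{-1}\|\le C/\delta,\qquad\|\Delta\|\le Ch^2,\qquad\|R_\infty\|,\|R_\infty^\sigma\|\le2\eps\delta^4h^{-4}.
\]
So (\ref{feq}) is solved by contraction in a ball of radius $C\eps\delta^2h^{-4}$. The same iteration in the sup norm gives $|f|_0\le C\delta^{-2}|R_\infty|_0$. Each $C^l$ norm of $f$ is bounded by a power of $1/\delta$, by (\ref{adapt}). Using (\ref{interp}) and (\ref{delta}), we find that $\vex=v_\infty+\Delta f$ satisfies
\begin{equation}\label{close}
|\vex-v_\infty|_0\le C\eps\delta^2h^{-3/2},\qquad\|\vex-v_\infty\|_{C^l}=O(\delta^K)\ \text{ for all }l,K .
\end{equation}
By uniqueness, this extends the function of Lemma \ref{far}. That lemma also gives (\ref{close}) for $\varrho\le\varrho_0+1$, where $\delta=\frac13$.

The fixed point is differentiable in $s$ in the sup norm. As $c,p,q$ are holomorphic, $\db\vex$ is annihilated by $D+2(\vex-c)-p$. Conjugation by $\Delta$ turns this operator into the linearization of (\ref{feq}), which is invertible by the estimates above. So $\vex$ is holomorphic in $z$. Being locally bounded in every $C^l$, it is jointly smooth.

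Define $v=\vex$ off $\Gamma$, and on $\Gamma$ put
\[
v=v_\infty+\tilde\chi\,(\vex-v_\infty),\qquad\tilde\chi=\chi(|\Re s|/\delta).
\]
All the steps commute with complex conjugation. The difference $v-v_\infty$ is negligible, by (\ref{close}) and, in the strip $0$, by Lemma \ref{negl}. Item (1) holds because $\tilde\chi=0$ on the discs in question. Item (2) follows from (\ref{delta}), (\ref{close}) and (\ref{interp}). Where $v\ne v_\infty$ we have $|s|\ge\delta/3$, so $|v-v_\infty|\le C\eps|s|$; this gives (3). Finally,
\[
\db v=(1-\tilde\chi)\db v_\infty+(\vex-v_\infty)\db\tilde\chi,\qquad|\db\tilde\chi|\le C/(\delta h).
\]
The first term is supported in $|s|\ge\frac13$ and the second in $|s|\ge\delta/3$. Item (4) now follows from (3), (\ref{vinf}), (\ref{close}) and the negligibility of $\db v_\infty$.
\end{proof}

\section{KP hierarchy for a tempered derivation}

We keep the notation of Section 3 and put $\xi=\sum t_nz^n$. On $\Gamma$,
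\[
|\Re((z^\sigma)^n-z^n)|\le|(j-\bar s)^{2n}-(j+s)^{2n}|\le4nh^{2n-1}\delta .
\]
The right side is bounded, say by $\varkappa_n$. These numbers define a set $\U$ as in (\ref{U}), and $|e^{\xi^\sigma-\xi}|\le e$ on $\U\times\Gamma$. This bound is the reason for making $\Gamma$ so thin. Consider the equation
\begin{equation}\label{dbar}
\db\psi=a\,(\psi-e^{\xi^\sigma-\xi}\psi^\sigma),
\end{equation}
in the sense of distributions in $z$. Let $\W$ be the space of its solutions on $M\times\U\times\C$ with the following two properties. All derivatives along $M\times\U$ exist and are jointly continuous. As $z\to\infty$, there is an expansion $\hat\psi\in C^\infty(M\times\U,\C)((z^{-1}))$, valid with all these derivatives, locally uniformly on each $M\times(\U\cap\R^N)$. The space $\W$ is a module over $C^\infty(M\times\U,\C)$.

\begin{lemma}\label{mu}
An element of $\W$ that is $O(1/z)$ vanishes. There is $\mu\in\W$ with $\hat\mu=1+\sum_{k\ge1}\mu_kz^{-k}$, where the $\mu_k$ are real and vanish at $t=0$.
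\end{lemma}

\begin{proof}
On bounded continuous functions of $z$ define
\[
\mathcal T\psi(z)=\frac1\pi\int_\Gamma\frac{\big(a\,(\psi-e^{\xi^\sigma-\xi}\psi^\sigma)\big)(\zeta)}{z-\zeta}\,d^2\zeta .
\]
The integral $\int\langle\zeta\rangle^{-5/4}|z-\zeta|^{-1}d^2\zeta$ is bounded in $z$, so $\|\mathcal T\|\le C\eps\le\frac12$. If $\psi\in\W$ is $O(1/z)$, then $\psi=\mathcal T\psi$ by Liouville's theorem, and $\psi=0$.

Put $\mu=(1-\mathcal T)^{-1}1$. As $a$ is negligible, $\mathcal T$ is smooth on $M\times\U$ in the operator norm, and so $\mu$ is smooth there. Thus $\mu-1$ is the Cauchy transform of a function that decreases rapidly with all its derivatives along $M\times\U$. This gives the expansion. Uniqueness gives $\mu(\bar z)=\overline{\mu(z)}$. At $t=0$ we have $\mathcal T1=0$, so $\mu=1$.
\end{proof}

\begin{lemma}\label{stable}
The space $\W$ is stable under the operators $\partial_{t_n}+z^n$ and under
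\[
\nabla\psi=(D+v)\psi-R(v)\,\frac{\psi-e^{\xi^\sigma-\xi}\psi^\sigma}{v-v^\sigma},
\]
where the last term is zero off $\Gamma$. Moreover $\widehat{\nabla\psi}=(D+\hat v)\hat\psi$.
\end{lemma}

\begin{proof}
The function $\Phi=e^\xi\psi$ solves $\db\Phi=a(\Phi-\Phi^\sigma)$. This equation does not contain $t$, which proves the first claim.

In a strip $j\ge1$, for $s\ne0$, we can write uniquely $\Phi=\alpha+\beta(v-c)$ with $\alpha,\beta$ even in $s$. Then $\beta=(\Phi-\Phi^\sigma)/(v-v^\sigma)$, and the equation becomes $\db\alpha+(v-c)\db\beta=0$. Taken at $s$ and at $-s$, it says exactly that $\alpha$ and $\beta$ are holomorphic. By (\ref{ric}),
\[
e^\xi\nabla\psi=(D\alpha+c\alpha+q\beta)+(D\beta+c\beta+\alpha+p\beta)(v-c).
\]
Both coefficients are again even and holomorphic. On the discs $|s|<\delta(j)/9$, the functions $v$ and $\psi$ are holomorphic and $v-v^\sigma$ has only a simple zero at $s=0$. So $\nabla\psi$ extends holomorphically to these discs. It is also holomorphic off $\Gamma$. Hence it solves (\ref{dbar}) everywhere.

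Each derivative along $M\times\U$ of the quotient in $\nabla\psi$ is bounded on $\Gamma$ by a power of $1/\delta$. This follows from Proposition \ref{data}(3) for $|s|\ge\delta(j)/10$, and from the maximum principle for smaller $|s|$. By Proposition \ref{data}(2), the last term of $\nabla\psi$ therefore contributes nothing to the expansion.
\end{proof}

\begin{theorem}\label{exist}
Let $D$ be a tempered vector field on a compact manifold $M$. Every Lax operator $L_0$ over $C^\infty(M)$ is the initial value of a solution $L$ in real time. One can arrange that $L=D$ for all $t\in\U$ on each orbit of $D$ on which $L_0=D$.
\end{theorem}

\begin{proof}
The element $\nabla^i\mu\in\W$ has an expansion with leading term $z^i$. So there is a differential operator $Q_n=\sum_{i\le n}q_iD^i$ over $C^\infty(M\times\U)$ such that
\[
(\partial_{t_n}+z^n)\mu-\sum_iq_i\nabla^i\mu=O(1/z).
\]
By Lemmas \ref{mu} and \ref{stable}, the left side vanishes. Put $S=1+\sum\mu_kL_0^{-k}$. Through (\ref{dict}), the expansion of this identity reads
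\[
\partial_{t_n}S+SL_0^n=Q_nS .
\]
The operator $L=SL_0S^{-1}$ is a real Lax operator, and $L(0)=L_0$. Since $Q_n-L^n=(\partial_{t_n}S)S^{-1}$ has negative order, $Q_n=(L^n)_+$. Therefore $\partial_{t_n}L=[Q_n-L^n,L]=[(L^n)_+,L]$.

Once $\rho_k$, $\eps_k$ and $\delta$ are fixed, the whole construction acts orbit by orbit. On an orbit where $L_0=D$ it gives successively $v_\infty=z$, $b=0$, $v=z$, $a=0$ and $S=1$.
\end{proof}

\begin{remark}
We never write $L_0=S_0DS_0^{-1}$, which would require solving cohomological equations for the flow. Compactness enters only through the norms of Section 2, so the same proof applies to $D=d/dx$ and coefficients on $\R$ that are bounded with all their derivatives. Solutions also pull back to any diffiety that maps smoothly to $M$ compatibly with the derivations.
\end{remark}

\section{Temperedness is necessary}

We write $y=t_2$ and $t=t_3$. These two flows imply the KP equation for $u=u_1$, see \cite{D}:
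\begin{equation}\label{kpeq}
3u_{yy}=D(4u_t-D^3u-12uDu).
\end{equation}

\subsection{Two obstructions}
Some hypothesis on $(\mathcal O,D)$ is needed even to solve the problem for a single datum.

\begin{proposition}
In each of the following cases there is a Lax operator $L_0$ for which the flows $t_2,t_3$ have no smooth solution near $(m,0,0)$.
\begin{enumerate}
\item The point $m\in M$ is a zero of $D$ at which the linearization has an eigenvalue $\nu$ with $\Re\nu\ne0$.
\item The diffiety is $J^\infty(\R,\R)$, with coordinates $x,q_0,q_1,\dots$, the derivation is the total derivative, and $m$ is any point.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The value $u(m)$ is constant in time, because $u_y$ and $u_t$ lie in the image of $D$. Let $U$ be the derivative of $u$ at $m$ along a complex eigenvector for $\nu$. By (\ref{kpeq}), $4\nu U_t=3U_{yy}+(\nu^4+12u(m)\nu^2)U$. This is a forward or backward heat equation, so $U$ is analytic in $y$. On the other hand, $\partial_y^ku-(2D)^ku_{k+1}$ is a differential polynomial in $u_1,\dots,u_k$. We can thus choose the initial $u_k$ successively so that $|\partial_y^kU(0,0)|\ge(k!)^2$, which contradicts analyticity.

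(2) A Fr\"olicher smooth function on an open subset of $\R^\N$ has a jointly continuous differential \cite{KM}. Hence it depends locally on finitely many coordinates. Suppose that $u$ does not involve the $q_i$ with $i>r$. Then $q_{r+4}$ occurs in (\ref{kpeq}) only through the term $q_{r+4}\,\partial u/\partial q_r$ of $D^4u$, so $\partial u/\partial q_r=0$. By descending induction, $u$ involves no $q_i$ at all. This excludes $L_0=D+q_0D^{-1}$.
\end{proof}

\subsection{From solvability to polynomial growth}
Let $D$ be any vector field on a compact Riemannian manifold $M$. In this subsection we assume:

\begin{itemize}
\item[($*$)] For each $f\in C^\infty(M)$, the flows $t_2,t_3$ have a family of solutions $L(\varsigma,y,t)$, smooth on the product of $M$ with a neighbourhood of $0\in\R^3$, such that $L(\varsigma,0,0)=D+\varsigma fD^{-1}$ and $L(0,y,t)=D$.
\end{itemize}

Put $U=\partial_\varsigma u_1$ and $V=\partial_\varsigma(Du_1+2u_2)$ at $\varsigma=0$. Linearizing (\ref{kp}) gives
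\begin{equation}\label{lin}
U_y=DV,\qquad4U_t=D^3U+3V_y,
\end{equation}
with $U(\cdot,0,0)=f$. For each $k$, the smooth solutions of (\ref{lin}) on $M\times[-\frac1k,\frac1k]^2$ form a Fr\'echet space. The images of these spaces under $(U,V)\mapsto U(\cdot,0,0)$ cover $C^\infty(M)$. By Baire's theorem and the open mapping theorem, one of these maps is onto and open. So there are $r_0>0$ and $N\ge1$ such that every $f$, real or complex, admits a solution on $M\times[-r_0,r_0]^2$ with
\begin{equation}\label{open}
\|(U,V)\|_{C^2}\le C\|f\|_{C^N}.
\end{equation}

\begin{lemma}\label{kato}
Let $(U,V)$ be a smooth solution of (\ref{lin}) on $\R\times[-r_0,r_0]^2$, with $D=\partial_x$. For $T\ge1$ put $Z=[0,1]\times[-r_0,r_0]^2$,
\[
\omega=x+(T+3)(y^2+t^2)/r_0^2,\qquad\Omega_c=\{x\ge0,\ \omega\le c\}.
\]
Then, for each $K\ge1$,
\[
\|\partial_x^KU\|_{L^2(\Omega_{T+1})}\le C_KT^K\Big(\|U\|_{L^2(\Omega_{T+2})}+\sum_{i\le K}\|\partial_x^i(U,V)\|_{L^2(Z)}\Big).
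\]
\end{lemma}

\begin{proof}
We may assume that the solution is real. Multiply the second equation by $\beta U$, where $\beta$ has compact support, and integrate by parts using the first equation. This gives
\[
-\frac32\int\beta_x(U_x^2+V^2)=\int\Big(2\beta_t-\frac12\beta_{xxx}\Big)U^2-3\int\beta_yUV .
\]
Let $T+1\le c\le T+2$ and $\beta=\chi(x)F(\omega)$. Here $-1\le F'\le0$, $F=0$ on $[c,\infty)$, and $F'=-1$ on $(-\infty,c-\frac1K]$. Then $-\beta_x=\chi|F'|-\chi'F$. Also $|\beta_y|+|\beta_t|\le CT\chi|F'|$ and $|\beta_{xxx}|\le C_KT$. The last integral is absorbed by $\int\chi|F'|V^2$, at the cost of $CT^2\int_{\Omega_c}U^2$. Hence
\[
\|U_x\|_{L^2(\Omega_{c-1/K})}\le C_KT\big(\|U\|_{L^2(\Omega_c)}+\|(U_x,V)\|_{L^2(Z)}\big).
\]
Apply this successively to $\partial_x^i(U,V)$ for $0\le i<K$.
\end{proof}

\begin{lemma}\label{fast}
There is $N'$ with the following property. Let $0\neq Y\in T_mM$ and $\ell(x)=|d\phi_xY|$. Suppose that $\Theta\ge2$, $0\le T\le\Theta$, $|D(\phi_Tm)|\ge1/\Theta$, and $\ell\le\Theta\,\ell(T)$ on $[0,T]$. Then $\ell(T)\le\Theta^{N'}\ell(0)$.
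\end{lemma}

\begin{proof}
Since $|\ell'|\le C\ell$, we may assume $T\ge1$. Normalize $\ell(T)=1$, and embed $M$ isometrically in a Euclidean space. There is a unit vector $\mathbf k$ whose scalar products with both $d\phi_TY$ and $D(\phi_Tm)/|D(\phi_Tm)|$ have modulus at least $\frac12$. For a large frequency $\Xi$ put
\[
\alpha=\Xi/|\mathbf k\cdot D(\phi_Tm)|\le2\Xi\Theta,\qquad f(m')=\alpha^{-1}e^{\sqrt{-1}\,\alpha\,\mathbf k\cdot m'} .
\]
Take $(U,V)$ as in (\ref{open}). The functions $\tilde U=Y(U\circ\phi_x)$ and $\tilde V=Y(V\circ\phi_x)$ of $(x,y,t)$ solve (\ref{lin}) with $D=\partial_x$. With $F=(\Xi\Theta)^N$, they and their first derivatives are bounded by $CF\ell(x)$.

For $|x|\le1$ we have $\phi_{T+x}m=\phi_Tm+xD(\phi_Tm)+O(x^2|D(\phi_Tm)|)$. Hence, uniformly in all the choices,
\[
\tilde U(T+x/\Xi,0,0)=\varpi e^{\pm\sqrt{-1}\,x}+O(1/\Xi),\qquad|\varpi|\ge\tfrac12 .
\]
Let $\theta$ be a smooth probability density supported in $[-1,1]$. Its Fourier transform does not vanish at $\pm1$. Let $(U^*,V^*)$ be the convolution of $(\tilde U,\tilde V)$ in $x$ with $\Xi\theta(\Xi x)$. Put $K=4N$ and $W=\Xi^{-K}\partial_x^KU^*$.

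For large $\Xi$ we have $|W(T,0,0)|\ge1/C$, and $|\nabla W|\le CF$ near that point. So $|W|\ge1/C$ on a ball of radius $1/(CF\Theta)$ contained in $\Omega_{T+1}$. Lemma \ref{kato}, applied to $(U^*,V^*)$, gives
\[
(F\Theta)^{-3/2}\le C\,\Theta^KF\big(\Xi^{-K}\Theta^{3/2}+\ell(0)\big).
\]
The ratio of the first term on the right to the left side is at most $C\Theta^{7N+3}\Xi^{-N}$. Take $\Xi$ to be a large constant times $\Theta^{10}$, so that this ratio is at most $\frac12$. Then $\ell(0)$ is bounded below by a fixed power of $1/\Theta$.
\end{proof}

It remains to treat orbits that are almost at rest. Let $n=\dim M$.

\begin{lemma}\label{slow}
There is $N''$ such that the following holds for large $T$. If $T_1\le T$ and $|D(\phi_xm)|\le T^{-2n-4}$ on $[0,T_1]$, then $\|d\phi_{T_1}(m)\|\le T^{N''}$.
\end{lemma}

\begin{proof}
We work in one of finitely many fixed charts, in the ball $\mathcal B$ of radius $\rho=T^{-2n-2}$ about $m$. The orbit of $m$ stays within $\rho/4$ of $m$ up to time $T_1$. Let $\mathcal A$ be the Jacobian matrix of $D$ at $m$, and let $\alpha$ be the maximum of $0$ and the real parts of its eigenvalues. The Schur form gives $\|e^{x\mathcal A}\|\le T^ne^{\alpha x}$ on $[0,T]$. Consider any linear system whose matrix stays within $C\rho$ of $\mathcal A$. By Duhamel's formula, its fundamental matrix $\mathcal Y$ satisfies
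\begin{equation}\label{duh}
\|\mathcal Y(x)\|\le2T^ne^{\alpha x},\qquad\|\mathcal Y(x)-e^{x\mathcal A}\|\le\tfrac12e^{\alpha x}\qquad(0\le x\le T).
\end{equation}
This applies to the variational equation along an orbit in $\mathcal B$, and to the difference of two such orbits. So it suffices to prove $e^{\alpha T_1}\le T^K$, with $K=n+1+(2n+4)N'$.

Suppose not, and decrease $T_1$ so that $e^{\alpha T_1}=T^K$. Now $\alpha>0$, so $\|e^{x\mathcal A}\|\ge e^{\alpha x}$. Choose a unit vector $Y$ with $|e^{T_1\mathcal A}Y|\ge T^K$, and put $m'=m+4\rho T^{-K}Y$. The orbit of $m'$ leaves $\mathcal B$ by time $T_1$, since otherwise (\ref{duh}) would give $|\phi_{T_1}m'-\phi_{T_1}m|\ge2\rho$.

Before its first exit, this orbit crosses the shell between the radii $\rho/2$ and $\rho$. At some time $x_*$ during the crossing, its speed is at least $\rho/2T$. At that time $|\phi_{x_*}m'-\phi_{x_*}m|\ge\rho/4$, so $e^{\alpha x_*}\ge T^{K-n}/32$ by (\ref{duh}). Also by (\ref{duh}), some unit vector at $m'$ has $\ell(x_*)\ge\frac12e^{\alpha x_*}$ and $\ell\le2T^ne^{\alpha x_*}$ on $[0,x_*]$, with lengths measured in the chart. Lemma \ref{fast} with $\Theta=T^{2n+4}$ gives $e^{\alpha x_*}\le CT^{(2n+4)N'}$. This is a contradiction for large $T$.
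\end{proof}

\begin{theorem}\label{main}
For a vector field $D$ on a compact manifold $M$, the following are equivalent.
\begin{enumerate}
\item $D$ is tempered.
\item Let $L_0(\varsigma)$ be a family of Lax operators over $C^\infty(M)$ that depends smoothly on a point $\varsigma$ of a compact manifold $X$. Then there is a family of solutions in real time of the whole KP hierarchy, smooth on some $M\times X\times\U$, with initial values $L_0(\varsigma)$. It is identically $D$ for those $\varsigma$ with $L_0(\varsigma)=D$.
\item Condition $(*)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
If $D$ is tempered on $M$, it is tempered on $M\times X$, and Theorem \ref{exist} gives (2). To get (3) from (2), use the family $D+(\sin\varsigma)fD^{-1}$ on the circle and change the parameter near $\varsigma=0$.

Assume (3). Let $T$ be large, $0\ne Y\in T_mM$ and $\ell(x)=|d\phi_xY|$. Let $x_1$ maximize $\ell$ on $[0,T]$. Let $x_0$ be the last time in $[0,x_1]$ at which $|D(\phi_xm)|\ge T^{-2n-4}$, or $0$ if there is none. Lemma \ref{slow} gives $\ell(x_1)\le T^{N''}\ell(x_0)$. If $x_0>0$, then Lemma \ref{fast} applies on $[0,x_0]$ with $\Theta=T^{N''+2n+4}$. In either case $\ell(T)\le T^{N''}\Theta^{N'}\ell(0)$, which is polynomial growth for positive times.

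The system (\ref{lin}) is invariant under $(D,V,t)\mapsto(-D,-V,-t)$. So (\ref{open}) also holds for $-D$, and the same argument treats negative times.
\end{proof}

The formal theorem of \cite{MRR} holds for every derivation, since each coefficient of the formal solution is a differential polynomial in the data. In real time, waves travel along the orbits at unbounded speed, and so they detect the growth of the flow. Theorem \ref{main} says that on a compact manifold this is the only obstruction to solving the hierarchy in families.

\section{Outlook}

Our solutions are local in time, and $\U$ depends on the data. Their construction involves choices, and we claim uniqueness only for their Taylor series. The converse uses families through the trivial solution. We do not know whether the mere existence of a solution for each single datum already forces $D$ to be tempered. It would also be interesting to find the corresponding condition on non-compact manifolds, for coefficients of unrestricted growth.

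\end{document}
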